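# Glauber cat states from a fixed number of truncated displacements: Generation in a qudit to any order of accuracy and in asymptotically minimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A displacement of the vacuum of a $d$-level oscillator (qudit) by $\sqrt{d+1/2}$ is known to yield, approximately, a superposition of two truncated coherent states. We prove that its infidelity is asymptotically $5/(192d)$, and we show how to overcome this limit with no operation other than displacement. For every $k$, a sequence of $O(k^2)$ displacements, a number independent of $d$, turns the vacuum into a Glauber cat state with error $O(d^{-k})$. The relative phase is arbitrary, and the mean photon number can be $[1-o(1)]d$. For these largest cat states, the sequence takes only $1+\epsilon$ times as long as the single displacement, and no drive is asymptotically faster. The construction uses grazing reflections from the boundary of the Hilbert space as polynomial phase gates, and a fractional revival as a beam splitter. We also prove that the positive roots of every Hermite polynomial are rationally independent. It follows that, for each fixed $d\ge4$, a single long displacement gives a qudit cat state with fidelity arbitrarily close to one, but never equal to one.

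## I. Introduction

Superpositions of two Glauber coherent states (CS),

$$|C_{\gamma,\varphi}\rangle=\mathcal N\left(|\gamma\rangle+e^{i\varphi}|-\gamma\rangle\right),\tag{1}$$

where $\mathcal N$ denotes normalization, are the standard optical models of Schrödinger's cat. In an ordinary oscillator, displacements cannot create them from the vacuum. The situation is different in the qudit space $\mathcal H^{(d)}$ spanned by $|0\rangle,\dots,|d-1\rangle$, where a classical drive generates

$$D_d(\alpha)=\exp(\alpha a_d^\dagger-\alpha^*a_d),\qquad a_d=\sum_{n=1}^{d-1}\sqrt n\,|n-1\rangle\langle n|,\tag{2}$$

instead of the usual displacement $D(\alpha)$. Qudit coherent states (QCS) are defined either as $|\alpha\rangle_d=D_d(\alpha)|0\rangle$ [1,2] or by cutting off the Fock expansion of a Glauber CS [3].

Miranowicz, Paprzycka, Pathak, and Nori [4], extending Ref. [5], found that $|\alpha\rangle_d$ with $\alpha=\sqrt{d+1/2}$ is close to the qudit cat state $|\alpha_\pm\rangle_d=\mathcal N(|\alpha\rangle_d\pm|-\alpha\rangle_d)$, with the sign $(-1)^{d-1}$. They explained this by treating the roots of the Hermite polynomials as equidistant, and they obtained the fidelities numerically. The effect has three limitations: (i) its accuracy is fixed by $d$, (ii) so is its parity, and (iii) its two components are cut in half by the truncation.

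The same evolution occurs in quantum Zeno dynamics. Raimond *et al.* [6] described it as a motion along chords of a circle in phase space, and found numerically that tangential collisions with this circle cause squeezing. They also proposed state synthesis with movable circles and fields outside them. The confined evolution was observed by Bretheau *et al.* [7], and its generator was analyzed in Refs. [8,9]. Shaped drives give universal control of a blockaded subspace [10,11], with pulses found by Trotter decomposition or numerical optimization. Short circuits for cat states are known if number-selective or qubit-conditioned gates are added [12,13]. To our knowledge, it has not been shown that displacements alone can produce large Glauber cat states with a bounded number of pulses, or in minimal time.

Here we prove that both can be achieved at once, to any order in $1/d$. This removes limitations (i)–(iii) for large $d$. We combine three familiar ideas: composite pulses [14], polynomial phase gates [15], and fractional revivals [16,17]. The new point is that the boundary of $\mathcal H^{(d)}$ supplies all of them at a cost independent of $d$.

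Section II determines the accuracy of a single displacement. Section III builds gates from sequences of displacements. The main result is stated and proved in Sec. IV and discussed in Sec. V. The Appendices contain an arithmetic result and a simple example.

## II. Qudit cat states by a single displacement

### A. Representation on the Hermite roots

Let $N=d+\frac12$, $Q=a+a^\dagger$, and $P=i(a^\dagger-a)$. We use wave functions on which $P=x$ and $Q=2i\partial_x$. The Fock state $|n\rangle$ is then $(-i)^nu_n(x)$, where

$$u_n(x)=\frac{e^{-x^2/4}\,\mathrm{He}_n(x)}{(2\pi)^{1/4}\sqrt{n!}},\qquad u_d''+\left(N-\tfrac14x^2\right)u_d=0.\tag{3}$$

For real $T$ and $X$, the operator $D(T)$ multiplies $\psi(x)$ by $e^{-iTx}$, and $D(iX/2)$ changes it into $\psi(x-X)$. We denote the projector onto $\mathcal H^{(d)}$ by $\Pi$, and let $D_d$ act as the identity outside this space.

We label the roots $x_l$ of $\mathrm{He}_d$ in increasing order by $l=-(d-1),-(d-3),\dots,d-1$. If $\psi\in\mathcal H^{(d)}$, then $P\psi-\Pi P\psi$ is a multiple of $u_d$, which vanishes at the roots. This fact and Gauss quadrature give the known solution [2] in the form

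$$[D_d(T)\psi](x_l)=e^{-iTx_l}\psi(x_l),\qquad \|\psi\|^2=\sum_lw_l\left|\frac{\psi(x_l)}{u_0(x_l)}\right|^2,\tag{4}$$

with weights $w_l=w_{-l}>0$. Since $a+a^\dagger$ has nonnegative Fock matrix elements,

$$\sum_lw_lx_l^{2j}=\langle0|(a_d+a_d^\dagger)^{2j}|0\rangle\le(2j-1)!!,\tag{5}$$

with equality for $j<d$. Hence $\sum_lw_le^{\tau x_l^2/2}\le(1-\tau)^{-1/2}$ for $0\le\tau<1$. Setting $\tau=1-1/d$ and using $x_l^2\le4d$, we obtain

$$\|\psi\|\le5d^{1/4}\max_l|\psi(x_l)|\qquad\text{for }\psi\in\mathcal H^{(d)}.\tag{6}$$

### B. Fidelity at the first reflection

The phase of $\alpha$ only rotates the state, so we take $\alpha>0$. The fidelity $F(\alpha)=|{}_d\langle\alpha|\alpha_\pm\rangle_d|^2$ is the weight of parity $(-1)^{d-1}$ in $|\alpha\rangle_d$. By Eq. (4),

$$1-F(\alpha)=\sum_lw_l\sin^2(\alpha x_l-l\pi/2).\tag{7}$$

Define the Prüfer angle $\omega$ by $u_d=r\sin\omega$ and $u_d'=\sqrt N\,r\cos\omega$. It obeys $\omega'=\sqrt N-x^2\sin^2\omega/(4\sqrt N)$, and $\omega(x_l)-\omega(0)=l\pi/2$. Thus

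$$\delta_l\equiv\sqrt Nx_l-\frac{l\pi}2=\frac1{4\sqrt N}\int_0^{x_l}t^2\sin^2\omega\,dt,\qquad|\delta_l|\le\frac{|x_l|^3}{12\sqrt N}.\tag{8}$$

Equations (5) and (7) now give $1-F(\sqrt N)\le\sum_lw_l\delta_l^2\le5/(48N)$ for every $d$.

Next, we insert $\omega(t)=\omega(0)+\sqrt Nt+O(|t|^3/\sqrt N)$ into Eq. (8) and integrate the oscillating term by parts. This yields the classical cubic correction to the roots, with an error bound valid for all of them:

$$\delta_l=\frac{x_l^3}{24\sqrt N}+O\!\left(\frac{1+x_l^6}N\right).\tag{9}$$

For bounded $c$, the argument of the sine in Eq. (7) at $\alpha=\sqrt N+c/\sqrt N$ is therefore $(x_l^3/24+cx_l)/\sqrt N$, with the same error. Using the moments (5), we find

$$1-F\!\left(\sqrt N+\frac c{\sqrt N}\right)=\frac1N\left[\frac1{96}+\left(c+\frac18\right)^2\right]+O(N^{-3/2}).\tag{10}$$

The amplitude of Ref. [4] has $c=0$ and infidelity $5/(192N)$ to leading order. This gives $F\approx0.9987$ for $d=20$ and $0.9997$ for $d=100$, to be compared with $0.9988$ and $0.9997$ in Table I of Ref. [4]. The amplitude $\sqrt{d+1/4}$ reduces the leading term by a factor of $5/2$, but no choice of $c$ removes it.

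### C. Fidelity at large amplitudes

In Appendix A we prove that the positive roots of $\mathrm{He}_d$ are linearly independent over $\mathbb Q$ for every $d$. By Kronecker's theorem, the closure of $\{|\alpha\rangle_d:\alpha>0\}$ then consists of exactly the states with

$$\psi(x_l)=e^{i\phi_l}u_0(x_l),\qquad\phi_{-l}=-\phi_l.\tag{11}$$

This has three consequences.

(i) The choice $e^{i\phi_l}=(-i)^l$ defines a state $|\Omega\rangle_d$ of exact parity $(-1)^{d-1}$. Its squared distance from $|\sqrt N\rangle_d$ is at most $5/(48N)$. Hence $\sup_\alpha F(\alpha)=1$ in every dimension, and the supremum is approached on cat states of the kind found in Ref. [4].

(ii) Exact parity requires $\sin(2\alpha x_l)=0$ for all $l$. This is impossible for $d\ge4$ and $\alpha>0$.

(iii) For even $d$, both $\sqrt2\cos(l\pi/4)$ and $-i\sqrt2\sin(l\pi/4)$ are allowed values of $e^{i\phi_l}$. By Eq. (8), the corresponding states lie within squared distance $5/(96N)$ of $(|\gamma\rangle_d\pm|-\gamma\rangle_d)/\sqrt2$ with $\gamma=\sqrt N/2$. So both parities occur in the same dimension.

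Kronecker's theorem gives no useful bound on $\alpha$. We therefore turn to sequences of short displacements.

## III. Gates by sequences of displacements

From now on, an integer $k\ge1$ and a small $\epsilon>0$ are fixed, and $d\to\infty$. Constants in estimates may depend on $k$, $\epsilon$, and polynomial degrees, but not on $d$ or on the target state. Constants in counts of displacements are absolute. A quantity is *negligible* if it is $O(d^{-j})$ for every $j$. Global phases are omitted. The *length* of a sequence is $\Lambda=\sum_j|\alpha_j|$, which is its duration at unit drive strength.

### A. Wave packets inside the boundary circle

Let $\sigma\rho\ge1$ and $\sigma,\rho=O(\sqrt d)$. For a $d$-dependent vector, we write $\psi\in\mathcal W(\sigma,\rho)$ if

$$\|P^iQ^j\psi\|=O(\sigma^i\rho^j)\quad\text{for all fixed }i,j\ge0.$$

The order of the factors is immaterial, because $[Q,P]=2i$. We call $\psi$ *interior* if $\|a^\dagger a(1-\Pi)\psi\|$ is negligible. Three properties will be needed.

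(a) If $f(y)=\sum_rc_ry^r$ is a real polynomial with $c_r\sigma^{r-1}=O(\rho)$ for $r\ge1$, then $e^{if(P)}$ preserves $\mathcal W(\sigma,\rho)$. Indeed, it transforms $Q$ into $Q-2f'(P)$.

(b) If $\psi\in\mathcal W(\sigma,\rho)$, then $|\psi(y)|=O[d^{1/4}(1+|y|/\sigma)^{-j}]$ for every $j$. This follows by applying $\sup|v|^2\le\|v\|\|v'\|$ to $v=(y/\sigma)^j\psi$.

(c) If $\psi\in\mathcal W(\sigma,\rho)$, then $D(z)\psi$ is interior whenever, for some fixed $c>0$,

$$B\equiv|\mathrm{Im}\,z|\,\sigma+|\mathrm{Re}\,z|\,\rho+\sigma^2+\rho^2\le d^{-c}(d-|z|^2).\tag{12}$$

To see this, note that $D(z)$ transforms $a^\dagger a-|z|^2$ into $a^\dagger a+Q\,\mathrm{Re}\,z+P\,\mathrm{Im}\,z$. Thus $\|(a^\dagger a-|z|^2)^jD(z)\psi\|=O(B^j)$ for all $j$, and Markov's inequality applies.

If $\psi$ and $\phi$ are interior, their parts outside $\mathcal H^{(d)}$ are negligible both in norm and pointwise. Equations (4) and (6) then imply, up to a negligible term,

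$$\|D_d(T)\psi-\phi\|\le5d^{1/4}\max_l\left|e^{-iTx_l}\psi(x_l)-\phi(x_l)\right|.\tag{13}$$

We use this inequality in two ways. First, $D_d(z)\psi-D(z)\psi$ is negligible whenever $\psi$ and $D(z)\psi$ are interior. By rotational symmetry this holds for complex $z$ as well. We call such a step a *move*.

Second, let $\psi\in\mathcal W(\sigma,\rho)$ and let $m(y)=O(1)$ be a function. Suppose that $D(iX/2)\psi$ and $D(iX/2)m(P)\psi$ are interior. Suppose also that $|e^{-iTx_l}-m(y)|\le\Delta(1+|y|/\sigma)^{\nu+1}$ at all roots $x_l=X+y$ with $|y|\le\sigma d^c$, where $\nu$ and $c>0$ are fixed. Then property (b) gives, up to a negligible term,

$$D_d(T)D(iX/2)\psi=D(iX/2)\,m(P)\psi+O(\sqrt d\,\Delta).\tag{14}$$

In other words, $e^{-iTx}$ can be replaced by any function that agrees with it at the roots, provided that the output is interior.

### B. Phase function of the Hermite roots

Choose a depth $h$ with $d^{-1/12}\le h\le\sqrt N$, and put

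$$x=2\sqrt N-ht,\qquad\mu=N^{1/4}h^{3/2},\qquad b=\mu/h.$$

Equation (3) becomes $u_{tt}+\mu^2Vu=0$, where $V=t-ht^2/(4\sqrt N)$ and $\mu\ge d^{1/8}$. Let $I$ be a fixed compact interval on which $V$ is bounded below by a positive constant. We apply the Liouville–Green iteration [18]

$$p_0=\sqrt V,\qquad p_{j+1}^2=V+\mu^{-2}p_j^{1/2}\big(p_j^{-1/2}\big)''.$$

By induction, $p_{j+1}-p_j=O(\mu^{-2j-2})$ on $I$, with all derivatives.

As a function of $\xi=\mu\int p_j\,dt$, the quantity $U=p_j^{1/2}u_d$ obeys $U_{\xi\xi}+(p_{j+1}/p_j)^2U=0$. Its Prüfer angle has derivative $1+O(\mu^{-2j-2})$, so it equals $\xi+\mathrm{const}+O(\mu^{-2j-1})$. This angle is a multiple of $\pi$ at each root.

Taking $j$ large, we obtain a function $\Theta(x)=-\mu\vartheta(t)$, where $\vartheta'=\sqrt V+O(\mu^{-2})$ with all derivatives, such that on $I$

$$\Theta(x_l)\in\pi\mathbb Z+O(d^{-k-2}),\tag{15}$$

$$\Theta'(x)=\sqrt{N-x^2/4}\,\left[1+O(\mu^{-2})\right]\asymp b,\qquad\Theta^{(r)}=O(\mu h^{-r})\quad(r\ge1).\tag{16}$$

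Geometrically, $2\Theta'(X)$ is, to leading order, the length of the chord $\mathrm{Im}\,z=X/2$ of the circle $|z|=\sqrt N$.

### C. Polynomial phase gates from grazing reflections

We keep the field near the base point $z_0=i(1-\epsilon)\sqrt N$. Let $1\le R\le d^{1/4}$ and $\psi\in\mathcal W(R,R)$, and consider a real polynomial

$$f(y)=\sum_{r=0}^Jc_ry^r,\qquad c_r=O(d^{1/16}R^{2-r}).\tag{17}$$

We show that *$O(Jk)$ displacements, of length $[2\epsilon+o(1)]\sqrt d$, transform $D(z_0)\psi$ into $D(z_0)e^{if(P)}\psi$ with error $O(d^{-k})$.* We refer to such a sequence as a *gate*.

Take $h=Rd^{1/(32J)}$, $\nu=32J(k+2)$, and $I=[\frac14,\nu]$. Let $X=2\sqrt N-ht$ with $\frac12\le t\le\nu-\frac12$. We move the packet to $iX/2$ and send it once around the chord, choosing $T=\pm2\Theta'(X)$. By Eq. (15), we may multiply $e^{-iTx_l}$ by $e^{\pm2i\Theta(x_l)}$, which cancels the linear phase. Thus Eq. (14) holds, up to a global phase, with

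$$m(y)=\exp\left[\pm2i\sum_{r=2}^{\nu}\Theta^{(r)}(X)\frac{y^r}{r!}\right]\tag{18}$$

and $\Delta=O[\mu(R/h)^{\nu+1}+d^{-k-2}]=O(d^{-k-1})$.

The required interior conditions are satisfied. By property (a), any fixed number of the factors (18) keeps $\psi$ in $\mathcal W(R,Rb/h)$. At $z=iX/2$ we then have $B=O(b^2R/h)$, whereas $d-|z|^2\asymp b^2$.

Now we make backward round trips at $t=1,\dots,\nu-1$ and forward ones at $t=t_1,\dots,t_{\nu-1}$, with moves in between. The factors (18) commute. Their product reproduces the nonlinear part of $f$ exactly if

$$\sum_{j=1}^{\nu-1}\left[\vartheta^{(r)}(t_j)-\vartheta^{(r)}(j)\right]=-\frac{r!\,(-h)^rc_r}{2\mu},\qquad r=2,\dots,\nu,\tag{19}$$

where $c_r=0$ for $r>J$. The right-hand sides are

$$O\!\left[d^{1/16}R^{1/2}(h/R)^Jd^{-1/4}\right]=O(d^{-1/32}).$$

The left-hand sides vanish at $t_j=j$. Since $\vartheta'\to\sqrt t$ with all derivatives, they converge in $C^2$ to a map whose Jacobian at this point has entries $\kappa_rj^{1/2-r}$, with $\kappa_r\ne0$. This is a rescaled Vandermonde matrix, and so it is invertible. The inverse function theorem therefore gives a solution $t_j=j+o(1)$ for large $d$.

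A last move returns the packet to $z_0$ and includes the factor $e^{ic_1P}=D(-c_1)$. Its output is interior, since $e^{if(P)}\psi\in\mathcal W(R,d^{1/16}R)$. We have used $4\nu-3$ displacements. The first and last have length $[\epsilon+o(1)]\sqrt d$, and the others have length $O(b)=o(\sqrt d)$. This proves the claim.

### D. Rotations and squeezing

The same construction near the boundary point $ie^{i\epsilon}\sqrt N$ gives gates in a quadrature rotated by the angle $\epsilon$. Starting and ending at $z_0$, a gate of either kind has length below $5\epsilon\sqrt d$.

In the basis of these two quadratures, quadratic gates act as upper and lower unitriangular matrices. A bounded matrix in $SL_2(\mathbb R)$ whose lower-left entry is bounded away from zero is a product of three bounded matrices of this type. One further factor secures the condition on that entry. Hence *any phase-space rotation of $\psi$ takes four gates*, each of which preserves $\mathcal W(R,R)$. Consequently, $e^{if(Q)}$ takes nine gates.

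Let $(S_\lambda\psi)(y)=\lambda^{1/2}\psi(\lambda y)$. A shear with parameter $\lambda-1/\lambda$ has singular values $\lambda^{\pm1}$, so $S_\lambda$ is one quadratic gate between two rotations. Thus *squeezing with $\lambda^{\pm1}=O(d^{1/16})$ takes nine gates*, provided that its input and output lie in $\mathcal W(d^{1/4},d^{1/4})$.

## IV. Generation of Glauber cat states

### A. Main result

*For every integer $k\ge1$ and every $\epsilon>0$, there are constants $C$ and $d_0$ with the following property. Let $d\ge d_0$, let $\varphi$ be arbitrary, and let*

$$\epsilon\sqrt d\le\gamma\le\sqrt d-d^{1/32}.\tag{20}$$

*Then there are amplitudes $\alpha_1,\dots,\alpha_L$, where $L\le C_0k^2$ with an absolute constant $C_0$, such that*

$$\big\|D_d(\alpha_L)\cdots D_d(\alpha_1)|0\rangle-|C_{\gamma,\varphi}\rangle\big\|\le Cd^{-k}\tag{21}$$

*up to a global phase, and*

$$\Lambda\le(1+\epsilon)\sqrt d+\sqrt{d-\gamma^2}.\tag{22}$$

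*Conversely, every drive with $\Lambda\le\sqrt d-d^{1/32}$ gives a fidelity of at most $\frac12+o(1)$, however many pulses it contains.*

In the range (20), the states $|\pm\gamma\rangle$ are interior, so they differ negligibly from the QCS of either definition. Equation (21) therefore also holds for both kinds of qudit cat states in Ref. [4], taken at amplitude $\gamma$, and for both parities. Some growing margin in Eq. (20) is unavoidable, since for $\gamma=\sqrt d-O(1)$ a finite fraction of the state (1) lies outside $\mathcal H^{(d)}$.

The proof has three steps. We split the vacuum into two packets, correct their phases separately, and then send only one of them through the boundary. By unitarity, the errors of the steps add.

Put $s=d^{1/32}$. We call a real polynomial *mild* if its degree is at most $32k+1$, its coefficient of $y^r$ is $O(s^{2-r})$ for $r\ge2$, and its other two coefficients are $O(1)$. Constant terms are reduced modulo $2\pi$. If $g$ is mild, then $e^{ig(P)}$ preserves $\mathcal W(1,1)$.

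### B. Splitting by a fractional revival

Take $h=d^{-1/12}$ and $I=[\frac12,2]$, so that $\mu\asymp s^4$ and $b\asymp d^{5/24}$. Choose $X$, with $t=1+O(1/\mu)$, at which $\Theta$ is a multiple of $\pi$. Subtracting this multiple, we may assume $\Theta(X)=0$. Define

$$\sigma=2s/\Theta'(X)\asymp d^{-17/96},\qquad\text{so that}\qquad\sigma/h\asymp s^{-3}.$$

First, we move the vacuum to $z_0$ and apply three squeezings with $\lambda=\sigma^{-1/3}=O(d^{1/16})$. We then move the resulting packet $S_{1/\sigma}|0\rangle\in\mathcal W(\sigma,1/\sigma)$ to $iX/2$.

The splitting rests on a form of the identity behind the Yurke–Stoler cat state [16]. For all integers $j$ and $M$,

$$\sqrt2\cos\left(\frac{\pi j}2-\frac\pi4\right)e^{i\pi j(j-1)/2+2\pi iMj}=1.\tag{23}$$

By Eq. (15), we can substitute $j=\Theta(x_l)/\pi$. For $M=O(\mu)$, this gives

$$e^{-iTx_l}=\frac1{\sqrt2}\sum_\pm e^{i\Phi(x_l)\mp i[\Theta(x_l)/2-\pi/4]}+O(\mu d^{-k-2}),\tag{24}$$

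where

$$\Phi(x)=-Tx+\frac{\Theta^2(x)}{2\pi}+\left(2M-\tfrac12\right)\Theta(x).$$

We have $\Phi''(X)=\Theta'(X)^2/\pi+(2M-\frac12)\Theta''(X)$ and $|\Theta''(X)|\asymp\mu/h^2$. Hence some integer $M=O(\mu)$ gives $|\Phi''(X)|\le|\Theta''(X)|$. With this $M$, we apply the single displacement

$$T=\left(2M-\tfrac12\right)\Theta'(X)=O(\mu b)=O(d^{1/3}),\tag{25}$$

for which $\Phi'(X)=0$.

Let $g_\pm(v)$ be the Taylor polynomial of degree $\nu=11k+8$ of

$$\Phi(X+\sigma v)\mp\left[\tfrac12\Theta(X+\sigma v)-\tfrac\pi4-sv\right].$$

Its linear term vanishes. Its quadratic coefficient is $O(\mu\sigma^2/h^2)=O(s^{-2})$. For $r\ge3$, the coefficient of $v^r$ is $O[\mu^2(\sigma/h)^r]=O(s^{8-3r})$, and $8-3r\le2-r$. Thus $g_\pm$ are mild.

We now use Eq. (14) with

$$m(y)=2^{-1/2}\sum_\pm e^{\mp isy/\sigma+ig_\pm(y/\sigma)}.$$

Here $\Delta=O(s^{8-3(\nu+1)}+\mu d^{-k-2})$, so $\sqrt d\,\Delta=O(d^{-k})$. The input and the two output terms are packets of class $\mathcal W(\sigma,1/\sigma)$, centered at $iX/2$ and $iX/2\pm\Theta'(X)/2$, respectively. For all three, $d-|z|^2\asymp b^2$ and

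$$B=O(\sqrt N\sigma+b/\sigma+\sigma^{-2})=O(b^2/s),$$

so they are interior. The output is $D(iX/2)S_{1/\sigma}\chi_1$, where

$$\chi_1=\frac1{\sqrt2}\sum_\pm D(\pm s)\,e^{ig_\pm(P)}|0\rangle.\tag{26}$$

Finally, we move back to $z_0$ and undo the three squeezings. This is allowed, since all widths involved are $O(s/\sigma)=O(d^{5/24})$. The field is now $D(z_0)\chi_1+O(d^{-k})$.

### C. Separate phase corrections of the two components

Next, we show that for any mild $f_\pm$ and any $\psi_\pm\in\mathcal W(1,1)$, nineteen gates perform

$$\sum_\pm D(\pm s)\psi_\pm\;\longrightarrow\;\sum_\pm D(\pm s)\,e^{if_\pm(P)}\psi_\pm+O(d^{-k}).\tag{27}$$

Let $K=32k+2$. The polynomials $s^{-2}f_\pm(sv)$ have bounded coefficients and degree below $K$. By Hermite interpolation, they are the Taylor polynomials of order $K-1$, at the points $\pm2$, of one polynomial $\tilde f$ with bounded coefficients and degree below $2K$. Then $f(y)=s^2\tilde f(y/s)$ satisfies Eq. (17) with $R=s$, and

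$$f(\pm2s+y)=f_\pm(y)+O\!\left[s^{2-K}(1+|y|)^{2K}\right],\qquad s^{2-K}=d^{-k}.\tag{28}$$

The same construction applies to the pair $\pm sy$ in place of $f_\pm(y)$. We denote its result by $q$.

We apply $e^{iq(Q)}$, $e^{if(P)}$, and $e^{-iq(Q)}$ in turn. The two components are centered at $Q=\pm2s$. By Eq. (28), the first operation turns them into $D(\pm s)D(\pm is)\psi_\pm$, which are centered at $P=\pm2s$. The second then replaces $\psi_\pm$ by $e^{if_\pm(P)}\psi_\pm\in\mathcal W(1,1)$. The third removes $D(\pm is)$. Each step has error $O(d^{-k})$, and all these states lie in $\mathcal W(s,s)$. This proves Eq. (27).

### D. Macroscopic separation by one reflection

Put $\Gamma=\gamma+s$, $Y=\sqrt{N-\Gamma^2}$, and $X=2Y$. The chord $\mathrm{Im}\,z=Y$ ends at $\zeta=\Gamma+iY$. We now use $\Theta$ with $h=\sqrt N$, $\mu=N$, and $I=[\epsilon^2/4,3]$.

Let $g(y)$ be the Taylor polynomial of degree $2k+3$ of $2\Theta(X+y)-2\Gamma y$. By Eq. (16), its linear coefficient is $O(N^{-3/2})$, and its coefficient of $y^r$ is $O(N^{1-r/2})$ for $r\ge2$. So $g$ is mild. At the roots $x_l=X+y$ with $|y|\le d^{1/4}$, Eq. (15) reads

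$$e^{2i\Gamma y+ig(y)}=1+O\!\left[d^{-k-1}(1+|y|)^{2k+4}\right].\tag{29}$$

Using Eq. (27) with $f_-=-g_-$ and $f_+=\varphi-g_+-g$, we convert $\chi_1$ into

$$\chi_2=\frac1{\sqrt2}\left[D(-s)+e^{i\varphi}D(s)e^{-ig(P)}\right]|0\rangle.\tag{30}$$

We can prepare $\chi_2$ at $(1-\epsilon)\zeta$ instead of $z_0$. To do so, we multiply all amplitudes by a common phase factor, and compensate the resulting rotation of $\chi_2$ with four more gates.

We move this state to $(1-\epsilon)\Gamma+iY$, where it is still interior, and apply $D_d(\epsilon\Gamma)$. Multiplying its wave function by $e^{-i\epsilon\Gamma x}$ gives, up to a global phase,

$$\frac{u_0(y)}{\sqrt2}\left[e^{-i\gamma y}+e^{i\varphi}e^{-i(\Gamma+s)y-ig(y)}\right],\qquad y=x-X.$$

By Eq. (29), the last exponential can be replaced at the roots by $e^{i\gamma y}$. The result is the wave function of $D(iY)(|\gamma\rangle+e^{i\varphi}|-\gamma\rangle)/\sqrt2$. Both of its components are interior, because $B=O(\sqrt d)$ while

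$$d-\gamma^2-Y^2=2\gamma s+s^2-\tfrac12\ge2\epsilon s\sqrt d.$$

Equation (13) and property (b) show that this state is produced with error $O(d^{-k})$. A final move by $-iY$ gives Eq. (21).

In total, we used $27+27+19+4=77$ gates, each with $O(k^2)$ displacements, and seven other displacements. The first move has length $(1-\epsilon)\sqrt N$, and the last has length $Y\le\sqrt{d-\gamma^2}$. All the remaining steps together have length at most an absolute constant times $\epsilon\sqrt d$. Running the construction with $\epsilon$ divided by this constant gives Eq. (22).

### E. Minimal duration

Consider any drive with $\Lambda\le\sqrt d-s$. We parametrize it by its length, so that $H(t)=i[v(t)a^\dagger-v^*(t)a]$ with $|v|=1$. Without truncation, it produces a CS $\phi(t)$ whose amplitude never exceeds $\sqrt d-s$ in modulus.

By Duhamel's formula, the truncated evolution differs from $\phi$ by at most

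$$\int_0^\Lambda\|(H-\Pi H\Pi)\phi(t)\|\,dt.$$

The integrand involves only the Poissonian tail $n\ge d-1$, so it is negligible. The output is therefore negligibly far from a CS. But every CS has overlap at most $[1+o(1)]/\sqrt2$ with $|C_{\gamma,\varphi}\rangle$, since it lies at distance at least $\gamma$ from one of the components. This completes the proof of the main result.

Thus Eq. (22) is asymptotically optimal within a factor $1+\epsilon$ for $\gamma=[1-o(1)]\sqrt d$, and within a factor $2+\epsilon$ throughout the range (20). Table I compares the protocols.

**Table I.** Cat states generated by displacements only. Lengths and infidelities are given to leading order.

| Protocol | Displacements | Length | Target | Infidelity |
|---|---|---|---|---|
| Ref. [4], $\alpha=\sqrt{d+1/2}$ | 1 | $\sqrt d$ | qudit cat | $5/(192d)$ |
| Sec. II B, $\alpha=\sqrt{d+1/4}$ | 1 | $\sqrt d$ | qudit cat | $1/(96d)$ |
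| Sec. II C, any fixed $d$ | 1 | no bound given | qudit cat | arbitrarily small |
| Appendix B | 5 | $9\sqrt d$ | qudit cat | $O(d^{-2})$ |
| Sec. IV, $\gamma\sim\sqrt d$ | $O(k^2)$ | $(1+\epsilon)\sqrt d$ | Glauber cat, any $\varphi$ | $O(d^{-2k})$ |

## V. Conclusions

We have traced the imperfection of the cat state of Ref. [4] to a cubic phase acquired at the boundary of the Hilbert space, and found its exact leading contribution to the infidelity. On chords that graze the boundary, the same dispersion is strong enough to implement polynomial gates and to split a wave packet.

As a result, a number of displacements independent of $d$ generates Glauber cat states of either parity and of asymptotically maximal size. The error is smaller than any prescribed power of $1/d$, and the duration is arbitrarily close to the minimum in ratio.

We stress that the main result is asymptotic. The exponents were chosen to simplify the proof, and the resulting threshold $d_0$ should be expected to lie far beyond present experiments. We also assumed ideal truncation and no losses. For moderate $d$, the amplitude $\sqrt{d+1/4}$ and the sequence of Appendix B are the natural candidates for a test. The smallest number of displacements needed for Eq. (21) remains unknown.

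## Appendix A: Rational independence of the Hermite roots

Write $d=2m+\eta$ with $\eta\in\{0,1\}$. Let $G$ be the Galois group over $\mathbb Q$ of the even polynomial $A(x)=\mathrm{He}_d(x)/x^\eta$. The case $m=1$ is trivial. For $d=4$, the ratio of the positive roots is the irrational number $\sqrt2+\sqrt3$. So let $d\ge5$.

The polynomial $A$ is proportional to $L_m^{(\eta-1/2)}(x^2/2)$. We use the known theorem that the Laguerre polynomials $L_m^{(\pm1/2)}$ have Galois group $S_m$. It goes back to Schur [19] and is given for every $m$ in Ref. [20]. Thus $G$ realizes every permutation of the $m$ pairs of opposite roots.

First, we show that $G$ contains a cycle of even length $r$, with $0<r<2m$, which fixes all other roots.

For $d=6$, we have $\mathrm{He}_6\equiv(x-6)(x+6)(x^4-5x^2+8)\pmod{13}$. The quartic is irreducible, since both $5^2-4\cdot8$ and $8$ are nonresidues modulo 13. Dedekind's theorem gives a cycle with $r=4$.

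For the other values of $d$, Bertrand's postulate supplies an odd prime $p$ with $m<p<2m-2$ if $d$ is even, and with $m<p<2m$ if $d$ is odd. The explicit coefficients give $\mathrm{He}_p\equiv x^p\pmod p$. The recurrence $\mathrm{He}_{n+1}=x\,\mathrm{He}_n-n\,\mathrm{He}_{n-1}$ then yields

$$\mathrm{He}_d\equiv x^p\,\mathrm{He}_{d-p}\pmod p.\tag{A1}$$

Since $d-p<p$, the last factor has no repeated root modulo $p$. Otherwise, $\mathrm{He}_n'=n\,\mathrm{He}_{n-1}$ and the recurrence would give a root of $\mathrm{He}_0=1$.

Hence $A\equiv x^rE(x)$, where $E$ is separable and $E(0)\ne0$. Here $r=p+1$ for even $d$, and $r=p-1$ for odd $d$. The number $|A(0)|$, equal to $(d-1)!!$ or $d!!$, is divisible by $p$ exactly once. By Hensel's lemma, $A$ is the product over $\mathbb Z_p$ of an Eisenstein polynomial of degree $r$ and a polynomial with unramified splitting field. As $p\nmid r$, the ramification is tame. The inertia group is therefore generated by an $r$-cycle, as required.

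This cycle commutes with $x\mapsto-x$. On its support, negation is thus a power of the cycle, namely the power $r/2$. So $G$ contains an element that changes the signs of exactly $r/2$ positive roots and fixes the others. By conjugation, any $r/2$ of the $m$ positive roots can be chosen.

Finally, suppose that a rational linear relation among the positive roots exists, and take one with the fewest terms. It contains at least two roots. Since $0<r/2<m$, some sign change in $G$ fixes the first and negates the second. Adding the relation to its image gives a shorter nontrivial relation, which is a contradiction.

## Appendix B: Simple example with five displacements

Let $P_\theta=P\cos\theta-Q\sin\theta$. For any fixed finite superposition $\psi$ of Fock states, Eqs. (4), (5), and (9) give

$$(-1)^{d-1}D_d(2\sqrt Ne^{i\theta})\psi=\left(1-\frac{iP_\theta^3}{12\sqrt N}\right)\psi+O(N^{-1}).\tag{B1}$$

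With $c=\cos\theta$, we have

$$P_\theta^3+P_{-\theta}^3=2c^3P^3+2(c-c^3)(PQ^2+QPQ+Q^2P).$$

Choose $c_{1,2}=\cos\theta_{1,2}=(-1\pm\sqrt{21})/8$, for which $c_1+c_2=c_1^3+c_2^3=-\frac14$. The four displacements (B1) with angles $\pm\theta_1$ and $\pm\theta_2$, taken in any order, transform the vacuum into

$$\left(1+\frac{iP^3}{24\sqrt N}\right)|0\rangle+O(N^{-1}).$$

This cancels the cubic phase (9) of a fifth displacement $D_d(\sqrt N)$. The output is $|\Omega\rangle_d+O(N^{-1})$, so the weight of the unwanted parity falls from $5/(192d)$ to $O(d^{-2})$.
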